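\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem*{theorem_A}{General Formula (Thm.~\ref{thm:formula})}
\newtheorem*{theorem_B}{Uniform Asymptotics (Thm.~\ref{thm:asymptotics})}
\newtheorem*{theorem_C}{Obstruction Theorem (Thm.~\ref{thm:obstruction})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\one{\mathbf 1}
\def\two{\mathbf 2}

\begin{document}

\title{Counting Components of the Tautological Lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

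\begin{abstract}
Pinching the circle along the degree $q$ tautological lamination to depth $n$ produces
$N_q(n,m)$ circles of length $2^mq^{-n}$. Calegari found a recursion for $N_q(n,0)$ and
showed that $N_q(n,m)=0$ for $n/2<m<n$. We give an exact formula for every $N_q(n,m)$, and
prove that $N_q(n,m)=\gamma_q(m)q^n(1+O(2^{-n/2}))$ uniformly for $0\le m<n/2$; the error
term is sharp. For each $m$ the generating function is meromorphic in the unit disk. For no
$m\ge 1$ does it satisfy a Mahler equation valid in all degrees, as it does for $m=0$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The {\em shift locus} of degree $q$ consists of the normalized complex polynomials of degree
$q$ whose critical points all escape to infinity. Calegari \cite{Calegari_sausage} modeled
certain one dimensional slices of this space by the {\em tautological lamination}. Its leaves
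of depth at most $n$ pinch a circle of length $1$ into finitely many smaller circles, each
with length of the form $2^mq^{-n}$. The number with a given value of $m$ is denoted
$N_q(n,m)$. The lamination is empty when $q=2$, so we fix $q\ge 3$ throughout, and put
$$G_m(t):=\sum_{n\ge 0}N_q(n,m)t^n.$$

In \cite{Calegari_comb} Calegari determined the two ends of the table of these numbers. He
proved a recursion for the column $m=0$, equivalent to
\begin{equation}\label{eq:calegari}
(1-qt)G_0(t)+2tG_0(t^2)=1,
\end{equation}
and a gap theorem: $N_q(n,n)=1$, and $N_q(n,m)=0$ for $n/2<m<n$. The entries with
$1\le m\le n/2$ were tabulated by computer for small $n$ and $q$, and no formula for them was
given. We determine all of them.

For a finite sequence $\nu$ of positive integers, write $(\nu,p)$ for $\nu$ followed by $p$.
Define rational functions $K_\nu$ and $E_\nu$ by
\begin{equation}\label{eq:KE}
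K_\emptyset=\frac{1}{1-qt},\qquad E_\emptyset=\frac{t}{1-qt},\qquad
E_{\nu,p}=t^pK_\nu,\qquad K_{\nu,p}=1+2E_{\nu,p}.
\end{equation}
Let $D_\nu(t)=\sum_{p\ge 1}d_\nu(p)t^p$ be the unique power series with
\begin{equation}\label{eq:D}
D_\nu(t)+2K_\nu(t)D_\nu(t^2)=E_\nu(t).
\end{equation}
This is a recursion for the integers $d_\nu(p)$, and for $\nu=\emptyset$ it is
\eqref{eq:calegari} with $D_\emptyset=tG_0$. Our first main result is the following.

\begin{theorem_A}
For all $n,m\ge 0$,
$$N_q(n,m)=\sum_\lambda\ \prod_{i=1}^{m+1}d_{\lambda_1,\dots,\lambda_{i-1}}(\lambda_i),$$
where $\lambda$ runs over the partitions $\lambda_1\le\dots\le\lambda_{m+1}$ of $n+1$ into
$m+1$ parts.
\end{theorem_A}

Only $n^{O(\log n)}$ of the terms are nonzero. Near the gap at most two survive; for example,
$$N_q(n,m)=(q^2-4)\,2^{m-1}q^{n-2m-1}\quad\text{for }2m+2\le n\le 3m-3$$
(Theorem~\ref{thm:below}). Our second main result is a single estimate for all $m<n/2$.

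\begin{theorem_B}
There are explicit constants $\gamma_q(m)>0$ such that for every $\rho>\max(2,\sqrt q)$,
$$N_q(n,m)=\gamma_q(m)q^n+O(\rho^{\,n-2m})\quad\text{for all }n>2m\ge 0,$$
with implied constant depending only on $q$ and $\rho$. This fails for every
$\rho<\max(2,\sqrt q)$. The relative error is $O(2^{-n/2})$ uniformly in $m$, and this is also
sharp. As $m\to\infty$ we have $\gamma_q(m)\sim(q^2-4)2^{m-1}q^{-2m-1}$.
\end{theorem_B}

It is natural to ask whether each column has a recursion of its own, like
\eqref{eq:calegari}. A {\em Mahler equation} for a power series $G$ is a relation
$\sum_{i=0}^d P_i(t)G(t^{2^i})=P(t)$ with $P_i,P\in\C[t]$ and the $P_i$ not all zero. We find
a closed form for every $G_m$, which continues it meromorphically to the unit disk
(Theorem~\ref{thm:closed}), and use it to answer the question in the negative.

\begin{theorem_C}
$G_1$ satisfies no Mahler equation. If $q$ is odd, the same is true of $G_m$ for every
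$m\ge 1$.
\end{theorem_C}

In particular, for no $m\ge 1$ is there a Mahler equation which, like \eqref{eq:calegari},
depends polynomially on $q$ and holds in all degrees. We have not settled the case of an
individual even $q$ with $m\ge 2$.

The proof of \eqref{eq:calegari} in \cite{Calegari_comb} identifies the shortest components
with a variant of unbordered words. We work instead with the {\em tree polynomials} of the same
paper, and regard $m$ as the number of borders of a tree. The idea of fixing all the borders and
sorting by the next one comes from the theory of words: equation \eqref{eq:D} is a weighted
analogue of the recursion of Guibas--Odlyzko \cite{Guibas_Odlyzko} for words with a prescribed
set of periods. For related recursions and limits for words see Holub--Shallit
\cite{Holub_Shallit} and Gabric--Shallit \cite{Gabric_Shallit}. The new ingredient which makes
the idea work for trees is a conservation law (Lemma~\ref{lemma:conservation}). On the dynamical
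side, borders are the marked positions on a diagonal of a Branner--Hubbard tableau
\cite{Branner_Hubbard}. DeMarco--Schiff \cite{DeMarco_Schiff} count related objects for cubic
polynomials by an algorithm that lists all the tableaux.

\section{Tree Polynomials}

We recall the definition from \cite{Calegari_comb}, \S~4.

\begin{definition}
A {\em tree polynomial} $T$ of degree $q$ and depth $L\ge 1$ is a finite rooted tree with all
leaves at depth $L$ and with the children of each vertex ordered, together with a path
$c_0,\dots,c_L$ from the root to a leaf and a self-map $f$ of the vertices. The $c_i$ are
{\em critical} and the other vertices are {\em ordinary}. We require:
\begin{enumerate}
\item the root has $q-1$ children, of which $c_1$ is first, and $f$ sends the root and its
children to the root;
\item if $v$ is neither the root nor a leaf, $f$ maps the children of $v$ onto the children of
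$f(v)$, weakly preserving order;
\item this map on children is bijective if $v$ is ordinary; if $v=c_i$ it is two-to-one, except
that no sibling of $c_{i+1}$ has the same image as $c_{i+1}$.
\end{enumerate}
Put $\ell(c_0)=1$. For any other vertex put $\ell(v)=\ell(f(v))$ if $v$ is ordinary and
$\ell(v)=2\ell(f(v))$ if $v$ is critical. Finally, $\ell(T):=\ell(f(c_L))$.
\end{definition}

Note that $f$ lowers the depth of each non-root vertex by $1$. We write $T|_j$ for the
truncation of $T$ to depth $j$, and say that $T$ {\em extends} $T|_j$. The next proposition is
all that we use from the literature.

\begin{proposition}[Bijection and Extension; \cite{Calegari_comb}, \S~4]\label{prop:cited}
$N_q(n,m)$ is the number of tree polynomials $T$ of degree $q$ and depth $n+1$ with
$\ell(T)=2^m$. There is one tree polynomial of depth $1$. If $T$ has depth $L$, then
$T'\mapsto f(c_{L+1})$ is a bijection from the extensions $T'$ of $T$ of depth $L+1$ to the
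children of $f(c_L)$.
\end{proposition}

\begin{lemma}[Degree]\label{lemma:degree}
Let $v$ be a non-leaf vertex of depth at least $k\ge 0$, and let $u$ be a child of $f^k(v)$.
Then
$$\sum_w\frac{\ell(w)}{\ell(u)}=\frac{\ell(v)}{\ell(f^k(v))},$$
where $w$ runs over the children of $v$ with $f^k(w)=u$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. Let $k=1$. If $v$ is ordinary there is a single $w$, which is
ordinary, and both sides are $1$. If $v$ is critical there are either two ordinary $w$ or one
critical $w$, and both sides are $2$. For larger $k$, group the $w$ according to $f(w)$ and use
induction.
\end{proof}

The values of $\ell$ on the children of the root add up to $q$. Taking $v=f(c_L)$ and $k=L-1$,
we recover the identity of \cite{Calegari_comb}
\begin{equation}\label{eq:mass}
\sum_{T'}\ell(T')=q\,\ell(T),
\end{equation}
where $T'$ runs over the extensions of $T$ of depth $L+1$. In particular $N_q(n,m)\le q^n$.

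\section{Borders}

\subsection{Types and periods}

\begin{definition}[Type]
Let $T$ have depth $L$. A {\em border} of $T$ is an integer $j$ with $0<j<L$ and
$f^{L-j}(c_L)=c_j$. If the borders are $j_1<\dots<j_m$, the {\em type} of $T$ is the sequence
$$(j_1,\ j_2-j_1,\ \dots,\ L-j_m).$$
We write $a(\lambda)$ for the number of tree polynomials of type $\lambda$, and $|\lambda|$ for
the sum of the parts of $\lambda$.
\end{definition}

If $T$ has $m$ borders then $\ell(c_{j_i})=2^i$ and $\ell(T)=2^m$. Thus $N_q(n,m)$ is the sum of
$a(\lambda)$ over all sequences with $m+1$ parts and $|\lambda|=n+1$. The type of $T|_{j_i}$
consists of the first $i$ parts of the type of $T$. It is convenient to allow an {\em empty}
tree polynomial, of depth $0$ and type $\emptyset$, which every tree polynomial extends.

For a sequence $\nu$ with $s$ parts let $\sigma_r=\sigma_r(\nu)$ be the sum of the last $r$
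parts. Unwinding \eqref{eq:KE}, for $s\ge 1$ we get
\begin{equation}\label{eq:E}
E_\nu(t)=\sum_{r=1}^{s-1}2^{r-1}t^{\sigma_r}+\frac{2^{s-1}t^{|\nu|}}{1-qt}.
\end{equation}

\begin{definition}[Period]
An integer $p$ with $1\le p\le L$ is a {\em period} of $T$ if $f^p(c_L)=c_{L-p}$. Put
$\omega_p(T):=\ell(T)/\ell(c_{L-p})$ if $p$ is a period, and $\omega_p(T):=0$ otherwise.
\end{definition}

The periods of a tree of type $\nu$ are $\sigma_1<\dots<\sigma_s=L$, and
$\omega_{\sigma_r}(T)=2^{r-1}$. In particular $\omega_L(T)=\ell(T)$.

\begin{lemma}[Conservation]\label{lemma:conservation}
If $T$ has depth $L\ge p$, then $\sum_{T'}\omega_p(T')=\omega_p(T)$, where $T'$ runs over the
extensions of $T$ of depth $L+1$.
\end{lemma}
\begin{proof}
If $f^p(c_{L+1})=c_{L+1-p}$, then taking parents gives $f^p(c_L)=c_{L-p}$. So both sides vanish
unless $p$ is a period of $T$. Suppose that it is. By Proposition~\ref{prop:cited}, the
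extensions with period $p$ correspond to the children $w$ of $f(c_L)$ with
$f^{p-1}(w)=c_{L+1-p}$, and for these $\omega_p(T')=\ell(w)/\ell(c_{L+1-p})$. Apply
Lemma~\ref{lemma:degree} with $v=f(c_L)$, $k=p-1$ and $u=c_{L+1-p}$.
\end{proof}

We write $[t^p]H$ for the coefficient of $t^p$ in a series $H$.

\begin{lemma}[Overlap]\label{lemma:overlap}
Let $S$ have type $\nu$, and let $p\ge 1$. Then $\sum_T\omega_p(T)=[t^p]E_\nu$, where $T$ runs
over the extensions of $S$ of depth $|\nu|+p$.
\end{lemma}
\begin{proof}
If $p<|\nu|$, Lemma~\ref{lemma:conservation} shows that the sum is $\omega_p(S)$, which agrees
with \eqref{eq:E}. If $p\ge|\nu|$, the same lemma shows that it is the sum of
$\omega_p(S')=\ell(S')$ over the extensions $S'$ of $S$ of depth $p$. By \eqref{eq:mass} this is
$2^{s-1}q^{p-|\nu|}$ if $\nu$ has $s\ge 1$ parts, and $q^{p-1}$ if $\nu=\emptyset$.
\end{proof}

\subsection{The recursion}

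\begin{proposition}[Recursion]\label{prop:recursion}
A tree polynomial $S$ of type $\nu$ has exactly $d_\nu(p)$ extensions of type $(\nu,p)$.
Consequently $a(\nu,p)=a(\nu)d_\nu(p)$.
\end{proposition}
\begin{proof}
Let $\delta(p)$ be the number of these extensions, and let $j=|\nu|$. Consider the extensions
$T$ of $S$ of depth $j+p$ with period $p$. The type of such a $T$ begins with $\nu$.

If the type is $(\nu,p)$, then $\omega_p(T)=1$. Otherwise it begins with $(\nu,p')$ for a unique
$p'<p$. In that case $S':=T|_{j+p'}$ has type $(\nu,p')$, the tree $T$ has period $p-p'$, and
$\omega_p(T)=2\omega_{p-p'}(T)$. Conversely, let $S'$ be any extension of $S$ of type
$(\nu,p')$. An extension of $S'$ of depth $j+p$ with period $p-p'$ also has period $p$, because
$f^{p'}(c_{j+p'})=c_j$. Applying Lemma~\ref{lemma:overlap} to $S$ and to each $S'$, we obtain
$$[t^p]E_\nu=\delta(p)+2\sum_{p'<p}\delta(p')\,[t^{p-p'}]E_{\nu,p'}.$$
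Since $E_{\nu,p'}=t^{p'}K_\nu$, this says that $\sum\delta(p)t^p$ satisfies \eqref{eq:D}.
\end{proof}

Whenever $a(\nu)\ne 0$, it follows from this and \eqref{eq:D} that
\begin{equation}\label{eq:positive}
0\le d_\nu(p)\le[t^p]E_\nu.
\end{equation}

\begin{lemma}[Runs]\label{lemma:runs}
If $\nu$ ends with $l\ge 1$ copies of $p$, then $D_\nu(t)\equiv t^p\pmod{t^{lp+1}}$.
\end{lemma}
\begin{proof}
Modulo $t^{lp+1}$ we have $K_\nu\equiv 1/(1-2t^p)$ and $E_\nu\equiv t^p/(1-2t^p)$, so $t^p$
solves \eqref{eq:D} to this order. The solution is unique to every order.
\end{proof}

So in the type of a tree polynomial, a run of $l$ copies of $p$ can only be followed by another
$p$ or by a part larger than $lp$. In particular the parts are nondecreasing.
Proposition~\ref{prop:recursion} now gives:

\begin{theorem}[General Formula]\label{thm:formula}
For all $n,m\ge 0$ we have $N_q(n,m)=\sum_\lambda a(\lambda)$, where $\lambda$ runs over the
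partitions $\lambda_1\le\dots\le\lambda_{m+1}$ of $n+1$, and
$$a(\lambda)=\prod_{i=1}^{m+1}d_{\lambda_1,\dots,\lambda_{i-1}}(\lambda_i).$$
\end{theorem}

Each factor has a closed form, obtained by iterating \eqref{eq:D}:
\begin{equation}\label{eq:iterate}
D_\nu(t)=\sum_{k\ge 0}(-2)^kE_\nu(t^{2^k})\prod_{i=0}^{k-1}K_\nu(t^{2^i}).
\end{equation}
Moreover, few partitions contribute. If $a(\lambda)\ne 0$ and $p<p'<p''$ are consecutive
distinct parts of $\lambda$, then $p''\ge p+p'$ by \eqref{eq:E} and \eqref{eq:positive}. So
$\lambda$ has $O(\log n)$ distinct parts, and there are only $n^{O(\log n)}$ such $\lambda$.

\section{Below the Gap}

Write $\one^k$ and $\two^k$ for runs of $k$ ones and $k$ twos. From \eqref{eq:D} we find
$a(1)=1$ and $a(2)=a(1,2)=q-2$. Lemma~\ref{lemma:runs} then gives, for $k\ge 1$,
\begin{equation}\label{eq:small}
a(\one^k)=1,\qquad a(\two^k)=a(1,\two^k)=q-2.
\end{equation}
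Suppose that $a(\lambda)\ne 0$ and that $\lambda$ has $m+1$ parts, exactly $k$ of them ones,
where $1\le k\le m$. The other parts exceed $k$, so
\begin{equation}\label{eq:gap}
|\lambda|\ge k+(k+1)(m+1-k)=2m+1+(k-1)(m-k).
\end{equation}
If there are no ones then $|\lambda|\ge 2m+2$. Hence $|\lambda|\ge 2m+1$ unless
$\lambda=\one^{m+1}$, which is Calegari's gap theorem.

The most important types are those of the form $(\one^m,p)$.

\begin{lemma}[Main type]\label{lemma:main_type}
For $m\ge 1$ let
$$B(t):=(q-2)2^{m-1}t^{m+1}\,\frac{1+2t}{1-qt}.$$
Then $a(\one^m,p)=[t^p]B$ for $m<p<2m+2$, and for every $p>m$
$$a(\one^m,p)\ge\tfrac 59(q-2)2^{m-1}q^{p-m-1}.$$
\end{lemma}
\begin{proof}
Write $E,K$ for $E_{\one^m},K_{\one^m}$, and put $H=D_{\one^m}-t$. By \eqref{eq:E} we have
$(1-2t)E-t=(q-2)2^{m-1}t^{m+1}/(1-qt)$. Since $K=1+2E$, equation \eqref{eq:D} becomes
$$H(t)+2K(t)H(t^2)=(1+2t)\big((1-2t)E-t\big)=B(t).$$
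The series $H$ is divisible by $t^{m+1}$, and the first claim follows.

The coefficients of $H$ are nonnegative, so they are at most those of $B$. Also $[t^i]K\le q^i$.
Therefore
$$[t^p]\,2K(t)H(t^2)\le 2q^pB(q^{-2})\le(q-2)2^{m+1}q^{p-2m-2}.$$
On the other hand $[t^p]B\ge(q-2)2^{m-1}q^{p-m-1}$. The ratio of these two bounds is
$4q^{-m-1}\le 4/9$.
\end{proof}

Taking $p=n+1-m$ gives
\begin{equation}\label{eq:lower}
N_q(n,m)\ge\tfrac 59(q-2)2^{m-1}q^{n-2m}\quad\text{for }1\le m\le n/2.
\end{equation}
In particular, none of these entries vanish.

\begin{theorem}[Exact values]\label{thm:below}
If $2m\le n\le 3m-3$, then
$$N_q(n,m)=\begin{cases}
(q-2)(2^{m-1}+1)&\text{if }n=2m,\\
(q^2-4)2^{m-1}+q-2&\text{if }n=2m+1,\\
(q^2-4)2^{m-1}q^{n-2m-1}&\text{if }n\ge 2m+2.
\end{cases}$$
\end{theorem}
\begin{proof}
Let $\lambda$ have $m+1$ parts, with $a(\lambda)\ne 0$ and $2m+1\le|\lambda|\le 3m-2$. Say that it
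has $k$ ones, $l$ twos and $g$ larger parts. If $2\le k\le m-1$, then \eqref{eq:gap} gives
$|\lambda|\ge 3m-1$, which is excluded. Suppose that $k\le 1$ and $g\ge 1$. If $l=0$ then
$|\lambda|\ge 3m+1$. If $l\ge 1$, Lemma~\ref{lemma:runs} gives
$$|\lambda|\ge k+2l+g(2l+1)=3m-1+(2g-1)(l-1)+3-2k>3m-1.$$
So this case is excluded too.

Thus $\lambda$ is $(\one^m,n+1-m)$, or $(1,\two^m)$ with $n=2m$, or $\two^{m+1}$ with $n=2m+1$.
Now use Lemma~\ref{lemma:main_type} and \eqref{eq:small}.
\end{proof}

\section{Asymptotics}

Fix $\rho$ with $\max(2,\sqrt q)<\rho<q$, and put $y=1/\rho$. Thus
$$2y<1,\qquad qy^2<1,\qquad qy>1.$$
In this section implied constants depend only on $q$ and $\rho$. Let $\PP_s$ be the set of
partitions $\nu=(\nu_1\le\dots\le\nu_s)$ with $a(\nu)\ne 0$. For $\nu\in\PP_s$, $s\ge 1$, we have
$\sigma_r\ge\nu_s+r-1$, and hence
\begin{equation}\label{eq:sigma}
2^{r-1}y^{\sigma_r}\le y^{\nu_s}\quad\text{for }1\le r\le s.
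\end{equation}
The following estimate is the source of the uniformity in $m$.

\begin{lemma}[Bounded weight]\label{lemma:weight}
For $\nu\in\PP_s$ put $b(\nu):=a(\nu)y^{|\nu|-2s+\nu_s}$, and let $W_s$ be the sum of $b(\nu)$
over $\PP_s\setminus\{\one^s\}$. Then $W_s=O(1)$ for $s\ge 1$.
\end{lemma}
\begin{proof}
Write $W_s=W_s'+W_s''$, where $W'_s$ collects the terms with $\nu_s=2$ and $W''_s$ those with
$\nu_s\ge 3$. By Lemma~\ref{lemma:runs} only $\two^s$ and $(1,\two^{s-1})$ can contribute to
$W_s'$, so $W'_s=O(1)$ by \eqref{eq:small}. Also $W_1$ is finite, because $a(p)\le q^{p-1}$ and
$qy^2<1$.

Next, $b(\nu,p)=b(\nu)d_\nu(p)y^{2p-2-\nu_s}$. By \eqref{eq:positive}, \eqref{eq:E} and the
inequality $2y^2<1/2$,
$$\sum_pb(\nu,p)\le b(\nu)y^{-2-\nu_s}E_\nu(y^2)\le b(\nu)\,y^{\nu_s-2}\,\theta_s,
\qquad\theta_s:=2+\frac{2^{1-s}}{1-qy^2}.$$
For $\nu=\one^s$ we use instead that $d_\nu(p)=0$ for $1<p\le s$. This gives
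$$\sum_{p>1}b(\one^s,p)\le\sum_{p>s}2^{s-1}q^{p-s}y^{2p-s-2}=\frac{q\,2^{s-1}y^s}{1-qy^2}=O(1).$$
Together these show that $W''_{s+1}\le y\theta_sW''_s+O(1)$. Since $y\theta_s\to 2y<1$, the
sequence $W''_s$ is bounded.
\end{proof}

For $L\ge 1$ and $s\ge 0$ define
$$U(L,s):=\sum_{\nu\in\PP_s}a(\nu)\,[t^L]\big(t^{|\nu|}E_\nu\big).$$
Equation \eqref{eq:D} can be written $D_\nu=E_\nu-2\sum_pd_\nu(p)t^pE_{\nu,p}$. Multiplying by
$a(\nu)t^{|\nu|}$ and summing over $\PP_m$, we get
\begin{equation}\label{eq:NU}
N_q(n,m)=U(n+1,m)-2U(n+1,m+1).
\end{equation}
Put $u_0:=1/q$, and for $s\ge 1$ put
$$u_s:=2^{s-1}\sum_{\nu\in\PP_s}a(\nu)q^{-2|\nu|}=2^{s-1}q^{-2}G_{s-1}(q^{-2}).$$

\begin{lemma}[Long borders are rare]\label{lemma:U}
For $L\ge 2s$ we have $U(L,s)=u_sq^L+O(\rho^{L-2s})$. Moreover, for $s\ge 1$,
$$u_s=2^{s-1}q^{-2s}\big(1+O((\rho/q^2)^s)\big).$$
\end{lemma}
\begin{proof}
We have $U(L,0)=q^{L-1}$ exactly, so let $s\ge 1$. By \eqref{eq:E}, a partition $\nu$ with
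$2|\nu|\le L$ makes the same contribution to $U(L,s)$ as to $u_sq^L$. This covers $\nu=\one^s$.

Suppose that $2|\nu|>L$. The contribution to $U(L,s)$ is $2^{r-1}a(\nu)$ if $L=|\nu|+\sigma_r$
for some $1\le r<s$, and zero otherwise. The contribution to $u_sq^L$ is
$$2^{s-1}a(\nu)q^{L-2|\nu|}\le 2^{s-1}a(\nu)y^{2|\nu|-L}.$$
By \eqref{eq:sigma}, both contributions lie between $0$ and
$a(\nu)y^{|\nu|+\nu_s-L}=b(\nu)\rho^{L-2s}$. Hence $|U(L,s)-u_sq^L|\le W_s\rho^{L-2s}$.

For the second claim, $\one^s$ contributes $2^{s-1}q^{-2s}$ to $u_s$. Every other $\nu\in\PP_s$
has $|\nu|\ge 2s-1$ by the gap theorem, and $|\nu|\ge\nu_s+s-1$. So
$$a(\nu)q^{-2|\nu|}=a(\nu)(qy)^{-2|\nu|}y^{2|\nu|}\le(qy)^{2-4s}y^{3s-1}b(\nu).$$
By Lemma~\ref{lemma:weight} these terms add up to $O(q^{-4s}\rho^s)$.
\end{proof}

\begin{theorem}[Uniform Asymptotics]\label{thm:asymptotics}
Define
$$\gamma_q(0):=1-\frac 2qG_0(q^{-2}),\qquad
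\gamma_q(m):=\frac{2^{m-1}}{q}\big(G_{m-1}(q^{-2})-4G_m(q^{-2})\big)\quad(m\ge 1).$$
These numbers are positive, and the following hold for every $\rho>\max(2,\sqrt q)$.
\begin{enumerate}
\item $N_q(n,m)=\gamma_q(m)q^n+O(\rho^{n-2m})$ for all $n>2m\ge 0$.
\item $\gamma_q(m)=(q^2-4)2^{m-1}q^{-2m-1}\big(1+O((\rho/q^2)^m)\big)$.
\item $N_q(n,m)=\gamma_q(m)q^n\big(1+O(2^{-n/2})\big)$ for all $n>2m\ge 0$.
\end{enumerate}
Statement (1) is false for every $\rho<\max(2,\sqrt q)$, and the error in (3) cannot be replaced
by $o(2^{-n/2})$.
\end{theorem}
\begin{proof}
We may assume that $\rho<q$. Note that $\gamma_q(m)=q(u_m-2u_{m+1})$, and that $n>2m$ means
$n+1\ge 2(m+1)$. So (1) and (2) follow from \eqref{eq:NU} and Lemma~\ref{lemma:U}.

For $m\ge 1$, statement (1) and \eqref{eq:lower} give
$\gamma_q(m)\ge\frac 59(q-2)2^{m-1}q^{-2m}$. For $m=0$, the bounds $N_q(n,0)\le q^n$ and
$N_q(1,0)<q$ give $G_0(q^{-2})<q/(q-1)$, so $\gamma_q(0)>1-2/(q-1)\ge 0$. Now (3) follows from
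(1) with $\rho=q/\sqrt 2$, which exceeds $\max(2,\sqrt q)$ because $q\ge 3$.

It remains to prove sharpness. Take $n=2m+1$ and let $m\to\infty$. By Theorem~\ref{thm:below}
and (2),
$$N_q(n,m)-\gamma_q(m)q^n=q-2+O\big((2\rho/q^2)^m\big)\longrightarrow q-2,$$
while $\gamma_q(m)q^n$ has order $2^{n/2}$. So (3) is sharp.

By \eqref{eq:calegari} we have $N_q(2n+1,0)-qN_q(2n,0)=-2N_q(n,0)$, which has order $q^n$. So (1)
fails with any base smaller than $\sqrt q$.

Finally take $n=3m-2$ with $m\ge 3$. The types $(\one^m,2m-1)$ and $(\one^{m-1},m,m)$ show, by
Lemmas~\ref{lemma:main_type} and \ref{lemma:runs}, that
$$N_q(n,m)\ge(q^2-4)2^{m-1}q^{m-3}+(q-2)2^{m-2}.$$
By (2), the first term on the right differs from $\gamma_q(m)q^n$ by $O((2\rho/q)^m)=o(2^m)$.
Since $n-2m=m-2$, statement (1) fails with any base smaller than $2$.
\end{proof}

\section{Generating Functions}

\subsection{Schemes}

Let $\nu$ have $s$ parts, and put $\sigma_0=0$. By \eqref{eq:E} and \eqref{eq:iterate}, $D_\nu$
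is the weighted sum of $t^p$ over all ways of producing a number $p$ by one {\em opening move}
followed by finitely many {\em doubling moves}. The weights of the moves are multiplied, and the
rules are these.
\begin{enumerate}
\item The opening move of rank $r$, for $1\le r\le s$, sets $p=\sigma_r$ and has weight
$2^{r-1}$. If $s=0$ there is instead one opening move, of rank $0$, which sets $p=1$ and has
weight $1$.
\item The doubling move of rank $r$, for $0\le r\le s$, replaces $p$ by $2p+\sigma_r$ and has
weight $-2^{r+1}$.
\item Any move of rank $s$ also adds an arbitrary integer $z\ge 0$ to $p$, at the cost of an
extra factor $q^z$.
\end{enumerate}

\begin{definition}[Scheme]
An {\em $m$-scheme} $\pi$ is a choice of such a list of moves for each {\em stage}
$s=0,\dots,m$. Stage $s$ produces $\lambda_{s+1}$ from $\nu=(\lambda_1,\dots,\lambda_s)$. The
integers $z$ are left as variables $z_1,\dots,z_h$, numbered in order of appearance. Each
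$\lambda_i$ is then a linear form in $1+z_1,z_2,\dots,z_h$, and we define the {\em exponents}
$e_i$ of $\pi$ by
$$|\lambda|=e_1(1+z_1)+e_2z_2+\dots+e_hz_h.$$
The product of the weights of the moves, without the factors $q^z$, is denoted
$w(\pi)=\pm 2^{v(\pi)}$.
\end{definition}

The {\em current value} is the result of the most recent move. Follow the coefficient $\kappa$
of one variable in the current value. It equals $1$ when the variable appears and never
decreases, so it is at least the coefficient of that variable in every completed part. Hence a
later opening move of rank $r$ multiplies $\kappa$ by at most $r\le 2^{r-1}$, and a later
doubling move multiplies it by at least $2$ and at most $r+2\le 2^{r+1}$. To summarize:
\begin{quote}
($*$) A move of weight $\pm 2^v$ multiplies $\kappa$ by at most $2^v$. For a doubling move,
equality is possible only in rank $0$.
\end{quote}

\begin{lemma}[Distinct exponents]\label{lemma:distinct}
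Every scheme has $e_1>e_2>\dots>e_h\ge 1$.
\end{lemma}
\begin{proof}
For $i<j$ let $\Delta$ be the coefficient of $z_i$ minus the coefficient of $z_j$. Until $z_j$
appears, $\Delta\ge 0$ on all completed parts and on the current value. If $z_j$ appears in an
opening move, the new value is $|\nu|+z_j$; it has $\Delta\ge 0$, and the last part of $\nu$ has
$\Delta\ge 1$. If $z_j$ appears in a doubling move, the new value $2p+|\nu|+z_j$ has
$\Delta\ge 1$. Apart from new variables, each later value is the previous one plus a nonnegative
combination of earlier values. So $\Delta\ge 0$ on every part of $\lambda$, and $\Delta\ge 1$ on
at least one part.
\end{proof}

\begin{theorem}[Closed form]\label{thm:closed}
For every $m\ge 0$,
$$tG_m(t)=\sum_\pi\frac{w(\pi)\,t^{e_1}}{(1-qt^{e_1})\cdots(1-qt^{e_h})},$$
where $\pi$ runs over the $m$-schemes. The sum continues $G_m$ meromorphically to the unit disk.
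All poles are simple, and each satisfies $t^e=1/q$ for some integer $e\ge 1$.
\end{theorem}
\begin{proof}
The identity of formal series follows from Proposition~\ref{prop:recursion} by summing over the
variables $z_i$.

A scheme with $k$ doubling moves has $e_1\ge 2^k$ and $h\le k+m+1$. Both the number of such
schemes and their weights are at most $C^{k+1}$, where $C$ depends only on $m$. On a compact
subset of the disk that avoids the roots of $1/q$, we have $|t|\le r<1$, and $|1-qt^e|$ is
bounded below independently of $e$. There the series is dominated by $\sum_kC_1^{k+1}r^{2^k}$
for some $C_1$. If $\tau^e=1/q$, then by Lemma~\ref{lemma:distinct} at most one factor in each
denominator vanishes at $\tau$. So after multiplying by $1-qt^e$ the same estimate holds near
$\tau$.
\end{proof}

Subtracting the principal parts at the poles with $e\le J+1$, we obtain:

\begin{corollary}[Full expansion]
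For fixed $q$ and $m$ there are functions $\phi_e$ on $\Z$, with $\phi_e$ of period $e$, such
that for every $J\ge 1$
$$N_q(n,m)=\sum_{e=1}^J\phi_e(n)q^{n/e}+O\big(q^{n/(J+1)}\big)\quad\text{as }n\to\infty.$$
\end{corollary}

\begin{example}[The column $m=1$]\label{example:one}
For $r\ge 1$ let $I(r)$ be the set of positions of the ones in the binary expansion of $r$, and
put
$$R_r(t):=\frac{(-2)^{\lfloor\log_2r\rfloor}}{2}\prod_{i\in I(r)}\frac{2}{1-qt^{2^i}}.$$
When $\nu$ has the single part $j$, expanding \eqref{eq:iterate} gives
$D_\nu=\sum_{r\ge 1}R_r(t)t^{rj}$. Multiplying by $N_q(j-1,0)t^{j-1}$ and summing over $j$, we get
$$G_1(t)=\sum_{r\ge 1}t^rR_r(t)\,G_0(t^{r+1}).$$
\end{example}

\subsection{Mahler equations}

For odd $q$ we shall isolate a single term of Theorem~\ref{thm:closed} by working modulo powers
of $2$.

\begin{lemma}[Isolated scheme]\label{lemma:isolated}
Let $m,k\ge 1$ and $e=m2^k+1$. Exactly one $m$-scheme with $v(\pi)\le k$ has an exponent
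divisible by $e$. Its term in Theorem~\ref{thm:closed} is $(-2)^kQ(t)$, where
$$Q(t):=\frac{t^e}{(1-qt^e)(1-qt^{e-1})}.$$
\end{lemma}
\begin{proof}
Suppose that $e$ divides $e_i$, and let $\kappa_j$ be the coefficient of $z_i$ in $\lambda_j$. By
($*$) each $\kappa_j\le 2^k$. Thus $e_i\le(m+1)2^k<2e$, and so $e_i=e$. This forces
$\kappa_1\ne 0$, so $z_i$ appears in stage $0$.

If $i>1$, then $z_i$ appears in a doubling move, whose weight is even. Then ($*$) gives
$e_i\le(m+1)2^{k-1}<e$. Hence $i=1$.

Now $\kappa_1=2^g$, where $g$ is the number of doubling moves in stage $0$, and $\kappa_1$
divides every $\kappa_j$. Since $e$ is odd, $g=0$. It follows that
$\kappa_2=\dots=\kappa_{m+1}=2^k$. By ($*$), stage $1$ consists of its opening move and $k$
doubling moves of rank $0$. Every later stage must have weight $\pm 1$, and so is a single
opening move of rank $1$.

This determines the scheme. It has $\lambda_1=1+z_1$ and
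$\lambda_2=\dots=\lambda_{m+1}=2^k(1+z_1+z_2)$, so its exponents are $e$ and $e-1$, and its weight
is $(-2)^k$.
\end{proof}

\begin{theorem}[Obstruction]\label{thm:obstruction}
Suppose that $m=1$, or that $m\ge 1$ and $q$ is odd. Then $G_m$ satisfies no Mahler equation.
\end{theorem}
\begin{proof}
First let $m=1$, and let $e\ge 3$ be odd. By \eqref{eq:iterate}, the poles of $G_0$ satisfy
$t^{2^k}=1/q$ for some $k$, and $1/q$ is a pole because $\gamma_q(0)>0$. So in
Example~\ref{example:one} exactly one term, the one with $r=e-1$, has a pole at $q^{-1/e}$.
Therefore $G_1$ has a pole there.

Given a Mahler equation for $G_1$, let $j$ be least with $P_j\ne 0$, and put
$\tau=q^{-1/(2^je)}$. Then $G_1(t^{2^j})$ has a pole at $\tau$. For $i>j$ no integer power of
$\tau^{2^i}$ equals $1/q$, so $G_1(t^{2^i})$ is regular at $\tau$. Hence $P_j(\tau)=0$ for every
odd $e\ge 3$, which is absurd.

Now let $q$ be odd and $m\ge 1$. A Mahler equation for $G_m$ gives one for $A:=tG_m$, say
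$\sum_iP_i(t)A(t^{2^i})=P(t)$. Since $A\in\Z[[t]]$, we can take $P_i,P\in\Z[t]$, with the $P_i$
not all divisible by $2$. Denote reduction mod $2$ by a bar, and let $d$ be largest with
$\bar P_d\ne 0$. Choose $k$ so large that $\bar P_d$ has no root of multiplicative order
$e=m2^k+1$ in $\overline{\F}_2$, and let $\zeta\in\overline{\F}_2$ have order $e$.

Let $\OO\subset\Z[[t]]$ be the ring generated by $t$ and the series $1/(1-qt^j)$, where $j\ge 1$
is not divisible by $e$. It has three properties. It is stable under $t\mapsto t^2$, because $e$
is odd. The reduction of each element is a rational function regular at $\zeta$, because $q$ is
odd. And an element divisible by $2^k$ in $\Z[[t]]$ is divisible by $2^k$ in $\OO$, as one sees by
clearing its denominator.

Only finitely many schemes have $v(\pi)\le k$. So Theorem~\ref{thm:closed} and
Lemma~\ref{lemma:isolated} give $A\equiv R+2^kQ\pmod{2^{k+1}}$ for some $R\in\OO$. Thus
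$$P(t)-\sum_iP_i(t)R(t^{2^i})\equiv 2^k\sum_iP_i(t)Q(t^{2^i})\pmod{2^{k+1}}.$$
The left side lies in $\OO$. Dividing by $2^k$ and reducing mod $2$, we conclude that
$\sum_i\bar P_i\,\bar Q^{2^i}$ is regular at $\zeta$. But $\bar Q$ has a simple pole at $\zeta$.
So the term $i=d$ has a pole of order $2^d$, and every other term has a pole of smaller order or
none. This is a contradiction.
\end{proof}

\begin{question}
Does Theorem~\ref{thm:obstruction} hold for even $q$ and $m\ge 2$? Can $N_q(n,m)$ be computed in
time polynomial in $n$, uniformly in $m$?
\end{question}

\section{Table of Values}

Table~\ref{table} lists the first coefficients $d_\nu(p)$ in degree $3$, computed from
\eqref{eq:D}.

\begin{table}[ht]
{\small
\centering
\begin{tabular}{c|c c c c c c}
$\nu\backslash p$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
$\emptyset$ & 1 & 1 & 3 & 7 & 21 & 57\\
$(1)$ & 1 & 1 & 5 & 13 & 41 & 113\\
$(2)$ & 0 & 1 & 3 & 7 & 27 & 71\\
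$(3)$ & 0 & 0 & 1 & 3 & 9 & 25\\
$(1,1)$ & 1 & 0 & 2 & 10 & 30 & 86\\
$(1,2)$ & 0 & 1 & 2 & 4 & 18 & 46\\
$(1,3)$ & 0 & 0 & 1 & 2 & 6 & 16\\
$(2,2)$ & 0 & 1 & 0 & 0 & 6 & 14\\
$(2,3)$ & 0 & 0 & 1 & 0 & 2 & 4\\
\hline
\end{tabular}
}
\vskip 12pt
\caption{Values of $d_\nu(p)$ for $q=3$}\label{table}
\end{table}

For example, the partitions of $8$ into three parts are $(1,1,6)$, $(1,2,5)$, $(1,3,4)$,
$(2,2,4)$ and $(2,3,3)$, so Theorem~\ref{thm:formula} gives
$$N_3(7,2)=86+18+5\cdot 2+0+3=117.$$
In the same way $N_3(6,1)=113+27+3\cdot 3=149$. Theorem~\ref{thm:below} gives $N_3(10,5)=17$,
$N_3(11,5)=81$ and $N_3(12,5)=240$. All of these agree with the computer enumeration in
\cite{Calegari_comb}, Table~1. The first two constants of Theorem~\ref{thm:asymptotics} are
$\gamma_3(0)\approx 0.225$ and $\gamma_3(1)\approx 0.207$.

\end{document}
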